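# A Counting Proof of Stability for Interleaved Persistence Modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the generalized induced matching theorem and the generalized algebraic stability theorem of Harker, Kramár, Levanger and Mischaikow, for all pointwise finite-dimensional persistence modules over $\mathbb R$. The number of bars with a given endpoint that contain a given point is the dimension of a quotient space, and both theorems follow from two surjections and two injections between such spaces. The only result quoted is the interval decomposition theorem, which is needed to state them.

## 1. Introduction

Persistent homology summarizes data by a family of intervals. Since data are known only approximately, one needs to know how far these intervals can move. A typical input is a function $f\colon X\to\mathbb R$ on a topological space. The homology groups of its sublevel sets, with coefficients in a fixed field $\mathsf k$, form an object of the following kind.

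**Definition 1.1.** A *persistence module* $M$ consists of $\mathsf k$-vector spaces $M_t$, $t\in\mathbb R$, and linear maps $M(s,t)\colon M_s\to M_t$, $s\le t$, with $M(t,t)=\mathrm{id}$ and $M(s,t)M(r,s)=M(r,t)$. It is *pointwise finite-dimensional* (PFD) if $\dim M_t<\infty$ for all $t$.

A PFD module is described by a multiset of intervals, its *bars*. Replacing $f$ by an approximation produces a module that is *interleaved* with the original one, and a stability theorem converts the interleaving into a matching of bars.

Stability was proved for functions by Cohen-Steiner, Edelsbrunner and Harer [6], and for modules by Chazal et al. [5]. Bauer and Lesnick [1, 2] derived it from their Induced Matching Theorem, which controls an explicit matching attached to a single morphism. Bjerkevik [3] gave a proof by Hall's theorem, and Moy [9] recently gave one by matrix reduction. Harker, Kramár, Levanger and Mischaikow [8] extended both theorems of [1] to non-uniform shifts of the parameter, building on the interleavings of Bubenik, de Silva and Scott [4]. Their two main results are Theorems 3.2 and 4.1 below, which we prove with the same hypotheses, conclusions and matching.

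The idea is as follows. Let $\phi\colon V\to W$ be a morphism with image $U$, and suppose that $V(t,u)$ kills $\ker\phi_t$. Then $V(t,u)$ factors as
$$V_t\longrightarrow U_t\longrightarrow V_u .$$
At each of these three spaces, count the bars that are alive and were born at a fixed $b<t$. We show that the count cannot increase from left to right. Bars with a common birth are nested, so these counts locate every one of them.

For example, suppose that the bars of $V$ born at $0$ are $[0,9)$, $[0,6)$ and $[0,1)$, and that we may always take $u=t+2$. Then at least two bars of $U$ with that birth are alive when $0\le t<4$, and at most one when $t\ge6$. So the second longest contains $[0,4)$ and lies in $[0,6)$.

The matching and the comparison of $V_t$ with $U_t$ are due to Bauer and Lesnick [1, Theorem 4.2], who give a version in terms of ranks in [2, Section 5]. Counting bars by quotients of images and kernels is the method of Crawley-Boevey [7]. Our observation is that the same count applies to the second arrow, which joins different parameter values. The first step of the proofs in [1, 2, 8] then gives the whole theorem, and their functoriality results and auxiliary modules are not needed.

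Section 2 fixes the definitions. Section 3 proves the induced matching theorem, and Section 4 deduces stability. Section 5 compares the argument with earlier ones.

## 2. Preliminaries

We recall persistence diagrams in Section 2.1, interleavings in Section 2.2, and the matching of Bauer and Lesnick in Section 2.3.

### 2.1. Morphisms and Persistence Diagrams

A *morphism* $\phi\colon V\to W$ is a family of linear maps $\phi_t\colon V_t\to W_t$ with $\phi_tV(s,t)=W(s,t)\phi_s$. Kernels, images, cokernels and direct sums are formed pointwise. The *interval module* $\mathsf k_I$ of a nonempty interval $I\subseteq\mathbb R$ equals $\mathsf k$ on $I$ and $0$ elsewhere, with identity maps within $I$.

**Theorem 2.1** (see [7]). *Every PFD persistence module is isomorphic to a direct sum of interval modules, and the multiset of intervals that occur is unique.*

This multiset is the *persistence diagram* $\mathbf{PD}(M)$, and its members are the *bars* of $M$. Copies of the same interval are numbered and regarded as different bars. The decomposition shows that
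$$\operatorname{rank}M(s,t)=\#\{\text{bars of $M$ containing both $s$ and $t$}\}.\tag{2.2}$$
In particular, each real number lies in only finitely many bars.

Endpoints are recorded by *decorated points*: the symbols $\pm\infty$ and $t^\pm$ for $t\in\mathbb R$, placed among the reals so that $t^-$ immediately precedes $t$ and $t^+$ immediately follows it. A real number lies between any two distinct decorated points. Every nonempty interval has a unique expression
$$\langle b,d\rangle=\{t\in\mathbb R: b<t<d\}$$
with decorated $b<d$. We say that it is *born* at $b$ and *dies* at $d$. The $i$-th copy of this bar is written $[b,d,i]$ in [8].

### 2.2. Interleavings

A *translation map* is a nondecreasing function $\sigma\colon\mathbb R\to\mathbb R$ with $\sigma(t)\ge t$ for all $t$. For any nondecreasing $\tau\colon\mathbb R\to\mathbb R$, the *shifted module* $M(\tau)$ has spaces $M_{\tau(t)}$ and maps $M(\tau(s),\tau(t))$. We write $\sigma\tau$ for $\sigma\circ\tau$.

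**Definition 2.3.** Let $\tau,\sigma$ be nondecreasing functions such that $\sigma\tau$ and $\tau\sigma$ are translation maps. The pair $(V,W)$ is *$(\tau,\sigma)$-interleaved* if there are morphisms $\phi\colon V\to W(\tau)$ and $\psi\colon W\to V(\sigma)$ such that, for all $t$,
$$\psi_{\tau(t)}\phi_t=V(t,\sigma\tau(t)),\qquad \phi_{\sigma(t)}\psi_t=W(t,\tau\sigma(t)).$$

### 2.3. Induced Matchings

A *matching* between two sets is a bijection from a subset of one to a subset of the other.

Let $M$ be PFD. Its bars born at $b$ are nested. Order them from largest to smallest, with copies in numerical order. A bar is contained in all its predecessors, so it has only finitely many. These bars therefore form a list
$$B_1(M,b)\supseteq B_2(M,b)\supseteq\cdots.$$
In the same way, the bars dying at $d$ form a list $D_1(M,d)\supseteq D_2(M,d)\supseteq\cdots$. We pad finite lists with empty sets, which do not count as bars.

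Among the bars containing $t$, let $\beta_M(b,t)$ be the number born at $b$ and $\delta_M(d,t)$ the number dying at $d$. Because the lists are nested,
$$t\in B_n(M,b)\iff n\le\beta_M(b,t),\qquad t\in D_n(M,d)\iff n\le\delta_M(d,t).\tag{2.4}$$

**Definition 2.5** ([1]). Let $\phi\colon V\to W$ be a morphism of PFD modules with image $U$. Let $K$ be a bar of $U$, occurring in its two lists as $B_n(U,b)$ and $D_m(U,d)$. We say that $K$ *links* $B_n(V,b)$ to $D_m(W,d)$, provided that both are nonempty. The *induced matching* $\mathcal X_\phi$ between $\mathbf{PD}(V)$ and $\mathbf{PD}(W)$ consists of all linked pairs.

Either member of a linked pair determines $K$, and hence the other member, so $\mathcal X_\phi$ is a matching. It is the matching used in [8], where it is described as the composite of the matchings for $V\twoheadrightarrow U$ and $U\hookrightarrow W$.

**Definition 2.6.** For $A,B\subseteq\mathbb R$, write

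- $A\lhd B$ if each point of $B$ is at least some point of $A$;
- $A\blacktriangleleft B$ if each point of $A$ is at most some point of $B$;
- $A\lhd\!\blacktriangleleft B$ if both relations hold and $A\cap B\ne\emptyset$.

For nonempty intervals $A=\langle b',d'\rangle$ and $B=\langle b,d\rangle$, these relations mean $b'\le b$, $\;d'\le d$, and $b'\le b<d'\le d$, respectively.

## 3. The Generalized Induced Matching Theorem

We now show that $\mathcal X_\phi$ moves bars little when $\phi$ has small kernel and cokernel.

**Definition 3.1.** Let $\sigma$ be a translation map. A module $M$ is *$\sigma$-trivial* if $M(t,\sigma(t))=0$ for all $t$. An interval $I$ is *$\sigma$-trivial* if $I\cap\sigma(I)=\emptyset$. Otherwise $I$ contains both $t$ and $\sigma(t)$ for some $t$, and is *$\sigma$-nontrivial*.

**Theorem 3.2** ([8, Theorem 3.2]). *Let $\phi\colon V\to W$ be a morphism of PFD persistence modules, and let $\sigma$ be a translation map.*

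*(i) If $\operatorname{coker}\phi$ is $\sigma$-trivial, then $\mathcal X_\phi$ matches every $\sigma$-nontrivial bar of $W$, and $\mathcal X_\phi(I)=J$ implies $I\lhd\sigma(J)$.*

*(ii) If $\ker\phi$ is $\sigma$-trivial, then $\mathcal X_\phi$ matches every $\sigma$-nontrivial bar of $V$, and $\mathcal X_\phi(I)=J$ implies $\sigma^{-1}(I)\blacktriangleleft J$.*

The case $\sigma(t)=t+\varepsilon$ is the theorem of Bauer and Lesnick. Throughout the proof, $U=\operatorname{im}\phi$. The first lemma contains all of the algebra.

**Lemma 3.3.** *Let $t\le u$ be real numbers.*

*(a) If $b<t$, then $\beta_U(b,t)\le\beta_V(b,t)$. If also $\ker\phi_t\subseteq\ker V(t,u)$, then $\beta_V(b,u)\le\beta_U(b,t)$.*

*(b) If $u<d$, then $\delta_U(d,u)\le\delta_W(d,u)$. If also $\operatorname{im}W(t,u)\subseteq U_u$, then $\delta_W(d,t)\le\delta_U(d,u)$.*

*Proof.* By convention, every module is zero at $\pm\infty$.

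(a) Only finitely many bars of $V$ and $U$ contain $t$. We can therefore choose reals $r<b<s\le t$ so close to $b$ that such a bar is born at $b$ exactly when it contains $s$ but not $r$. (If $b=-\infty$, take $r=-\infty$.) A bar that contains some $x\ge t$, and either is born at $b$ or contains $s$, also contains $t$. So for $M\in\{V,U\}$ and $x\ge t$, formula (2.2) gives
$$\beta_M(b,x)=\operatorname{rank}M(s,x)-\operatorname{rank}M(r,x)=\dim\frac{\operatorname{im}M(s,x)}{\operatorname{im}M(r,x)}.$$

Let $y\in\{r,s\}$. Since $\phi_y$ maps $V_y$ onto $U_y$, the map $\phi_t$ carries $\operatorname{im}V(y,t)$ onto $\operatorname{im}U(y,t)$. Under the kernel hypothesis, $V(t,u)=h\phi_t$ for a linear map $h\colon U_t\to V_u$, and then $h$ carries $\operatorname{im}U(y,t)$ onto $\operatorname{im}V(y,u)$. Thus $\phi_t$ and, under that hypothesis, $h$ induce surjections
$$\frac{\operatorname{im}V(s,t)}{\operatorname{im}V(r,t)}\twoheadrightarrow\frac{\operatorname{im}U(s,t)}{\operatorname{im}U(r,t)}\twoheadrightarrow\frac{\operatorname{im}V(s,u)}{\operatorname{im}V(r,u)}.$$
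Taking dimensions proves (a).

(b) Choose reals $u\le r<d<s$ so that a bar of $U$ or $W$ containing $u$ dies at $d$ exactly when it contains $r$ but not $s$. (If $d=\infty$, take $s=\infty$.) As before, for $M\in\{U,W\}$ and $x\le u$,
$$\delta_M(d,x)=\operatorname{rank}M(x,r)-\operatorname{rank}M(x,s)=\dim\frac{\ker M(x,s)}{\ker M(x,r)}.$$

Let $y\in\{r,s\}$. The preimage of $\ker W(u,y)$ under the inclusion $U_u\to W_u$ is $\ker U(u,y)$. Under the image hypothesis, $W(t,u)$ is a map $W_t\to U_u$, and the preimage of $\ker U(u,y)$ under it is $\ker W(t,y)$. These maps therefore induce injections
$$\frac{\ker W(t,s)}{\ker W(t,r)}\hookrightarrow\frac{\ker U(u,s)}{\ker U(u,r)}\hookrightarrow\frac{\ker W(u,s)}{\ker W(u,r)},$$
of which only the first needs the hypothesis. Taking dimensions proves (b). $\square$

Formula (2.4) turns these counts into statements about individual bars.

**Lemma 3.4.** *Every bar $K$ of $U$ links a bar $I\supseteq K$ of $V$ to a bar $J\supseteq K$ of $W$, and $J\lhd\!\blacktriangleleft I$. Moreover, the following hold for $t\le u$.*

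*(a) If $\ker\phi_t\subseteq\ker V(t,u)$, then each bar of $V$ containing $t$ and $u$ is matched to a bar containing $t$.*

*(b) If $\operatorname{im}W(t,u)\subseteq U_u$, then each bar of $W$ containing $t$ and $u$ is matched to a bar containing $u$.*

*Proof.* Let $K$ occur as $B_n(U,b)$ and $D_m(U,d)$. For $x\in K$, Lemma 3.3 gives
$$n\le\beta_U(b,x)\le\beta_V(b,x),\qquad m\le\delta_U(d,x)\le\delta_W(d,x).$$
Hence $I=B_n(V,b)$ and $J=D_m(W,d)$ contain $K=\langle b,d\rangle$. In particular they are nonempty, $J$ is born no later than $b$, and $I$ dies no earlier than $d$. So $K$ links them, and $J\lhd\!\blacktriangleleft I$.

(a) If $t,u\in B_n(V,b)$, then $b<t$ and $n\le\beta_V(b,u)\le\beta_U(b,t)$. So $B_n(U,b)$ contains $t$, and it links $B_n(V,b)$ to a bar containing $t$.

(b) If $t,u\in D_m(W,d)$, then $u<d$ and $m\le\delta_W(d,t)\le\delta_U(d,u)$. So $D_m(U,d)$ contains $u$, and it links a bar containing $u$ to $D_m(W,d)$. $\square$

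*Proof of Theorem 3.2.* (i) The hypothesis says that $\operatorname{im}W(t,\sigma(t))\subseteq U_{\sigma(t)}$ for all $t$. By Lemma 3.4(b), every $\sigma$-nontrivial bar of $W$ is matched. Let $\mathcal X_\phi(I)=J$ and $t\in J$. If $\sigma(t)\in J$, the same lemma gives $\sigma(t)\in I$. Otherwise $\sigma(t)$ lies above all of $J$, and hence above a point of $I\cap J\neq\emptyset$. Thus $I\lhd\sigma(J)$.

(ii) The hypothesis says that $\ker\phi_t\subseteq\ker V(t,\sigma(t))$ for all $t$. By Lemma 3.4(a), every $\sigma$-nontrivial bar of $V$ is matched. Let $\mathcal X_\phi(I)=J$ and $\sigma(t)\in I$. If $t\in I$, the same lemma gives $t\in J$. Otherwise $t$ lies below all of $I$, and hence below a point of $I\cap J$. Thus $\sigma^{-1}(I)\blacktriangleleft J$. $\square$

**Remark 3.5.** The proof considers one pair $(t,\sigma(t))$ at a time. Theorem 3.2 therefore holds for every function with $\sigma(t)\ge t$, monotone or not.

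## 4. Algebraic Stability for Generalized Interleavings

As in [1, 8], stability follows by applying Theorem 3.2 to one of the two interleaving morphisms.

**Theorem 4.1** ([8, Theorem 4.1]). *Let $V$ and $W$ be PFD persistence modules such that $(V,W)$ is $(\tau,\sigma)$-interleaved. There is a matching $\mathcal X$ between $\mathbf{PD}(V)$ and $\mathbf{PD}(W)$ such that $\mathcal X(I)=J$ implies*
$$(\sigma\tau)^{-1}(I)\;\blacktriangleleft\;\tau^{-1}(J)\;\lhd\!\blacktriangleleft\; I\;\lhd\;\sigma\tau\bigl(\tau^{-1}(J)\bigr).\tag{4.2}$$
*Every unmatched bar of $V$ is $\sigma\tau$-trivial. For every unmatched bar $J$ of $W$, either $J\cap\operatorname{im}\tau=\emptyset$ or $\tau^{-1}(J)$ is $\sigma\tau$-trivial.*

*Proof.* Let $\phi\colon V\to W(\tau)$ and $\psi$ be the interleaving morphisms, and put $\theta=\sigma\tau$. Definition 2.3 gives
$$V(t,\theta(t))=\psi_{\tau(t)}\phi_t,\qquad W(\tau(t),\tau\theta(t))=\phi_{\theta(t)}\psi_{\tau(t)}.$$
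The first identity shows that $\ker\phi$ is $\theta$-trivial, and the second shows that $\operatorname{coker}\phi$ is $\theta$-trivial.

Shifting by $\tau$ preserves direct sums and sends $\mathsf k_J$ to $\mathsf k_{\tau^{-1}(J)}$, or to zero if $J$ misses $\operatorname{im}\tau$. So $J\mapsto\tau^{-1}(J)$ identifies the bars of $W$ that meet $\operatorname{im}\tau$ with the bars of the PFD module $W(\tau)$, counted with multiplicity.

Let $\mathcal X$ be $\mathcal X_\phi$ under this identification. Theorem 3.2, applied with $\theta$, gives the outer relations in (4.2) and the claims about unmatched bars. Lemma 3.4 gives the middle relation. $\square$

An increasing bijection of $\mathbb R$ acts on decorated points, and for such maps the conclusion takes a familiar form.

**Corollary 4.3.** *Suppose also that $\tau$ and $\sigma$ are bijections. If $\mathcal X(\langle b,d\rangle)=\langle b',d'\rangle$, then*
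$$\sigma^{-1}(b)\le b'\le\tau(b),\qquad \sigma^{-1}(d)\le d'\le\tau(d).$$
*Unmatched bars of $V$ are $\sigma\tau$-trivial, and unmatched bars of $W$ are $\tau\sigma$-trivial.*

*Proof.* In terms of endpoints, (4.2) gives $\tau^{-1}(b')\le b\le\sigma(b')$ and $\tau^{-1}\sigma^{-1}(d)\le\tau^{-1}(d')\le d$. These rearrange to the stated inequalities. If a bar $J$ of $W$ contains $x$ and $\tau\sigma(x)$, then $\tau^{-1}(J)$ contains $t=\tau^{-1}(x)$ and $\sigma\tau(t)$, so $J$ is matched. $\square$

Taking $\tau(t)=\sigma(t)=t+\varepsilon$ gives the classical algebraic stability theorem, with exact control of open and closed endpoints.

## 5. A Comparison of Proofs

Table 1 lists the main ingredients of the earlier direct proofs.

| Proof | Ingredients beyond interval decomposition | Shifts treated | Controls $\mathcal X_\phi$ |
|---|---|---|---|
| Bauer–Lesnick [1]; Harker et al. [8] | Counting theorem for submodules and quotients; functoriality of matchings; two auxiliary modules, their diagrams and their matchings | uniform in [1], general in [8] | yes |
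| Bauer–Lesnick [2] | The same counting theorem and functoriality; an exact category of barcodes | uniform | yes |
| Bjerkevik [3] | Matrices of both interleaving morphisms; a triangularity argument; Hall's theorem and further combinatorics | uniform | no |
| Moy [9] | Matrix calculus for morphisms; ordered reduction; two approximation steps to pass beyond finite diagrams | uniform | no |
| This paper | The dimension count of Lemma 3.3 | general | yes |

*Table 1. Direct proofs of algebraic stability.*

The closest argument is that of [1], which [8] follows. Its starting point, [1, Theorem 4.2], amounts to the two unconditional inequalities in Lemma 3.3. It then compares $U$ with a truncated submodule of $W$ and a truncated quotient of $V$. The diagrams of these modules and their induced matchings have to be computed, which takes three lemmas and two propositions in [8]. The information is finally transferred to $\mathcal X_\phi$ by functoriality for monomorphisms and for epimorphisms. Here all of that is replaced by one further arrow in each half of Lemma 3.3.

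In contrast with [3, 9], the proof represents no morphism by a matrix, and needs neither a reduction nor an existence theorem to find the matching. Infinite diagrams need no separate treatment, because each step involves only the finitely many bars through one point. The methods of [3] and [9] do reach settings outside the theorems of [8], namely certain multiparameter modules and q-tame modules, which we have not treated.

## References

[1] U. Bauer and M. Lesnick, Induced matchings and the algebraic stability of persistence barcodes, *J. Comput. Geom.* 6(2) (2015), 162–191. arXiv:1311.3681.

[2] U. Bauer and M. Lesnick, Persistence diagrams as diagrams: a categorification of the stability theorem, in *Topological Data Analysis*, Abel Symposia 15, Springer, 2020, 67–96. arXiv:1610.10085.

[3] H. B. Bjerkevik, On the stability of interval decomposable persistence modules, *Discrete Comput. Geom.* 66 (2021), 92–121. arXiv:1609.02086.

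[4] P. Bubenik, V. de Silva and J. Scott, Metrics for generalized persistence modules, *Found. Comput. Math.* 15 (2015), 1501–1531.

[5] F. Chazal, D. Cohen-Steiner, M. Glisse, L. Guibas and S. Oudot, Proximity of persistence modules and their diagrams, *Proc. 25th Symposium on Computational Geometry* (2009), 237–246.

[6] D. Cohen-Steiner, H. Edelsbrunner and J. Harer, Stability of persistence diagrams, *Discrete Comput. Geom.* 37 (2007), 103–120.

[7] W. Crawley-Boevey, Decomposition of pointwise finite-dimensional persistence modules, *J. Algebra Appl.* 14 (2015), 1550066.

[8] S. Harker, M. Kramár, R. Levanger and K. Mischaikow, A comparison framework for interleaved persistence modules, arXiv:1801.06725 (2018).

[9] M. Moy, Matrix algebra for persistence modules yields a proof of the isometry theorem, arXiv:2608.18517 (2026).
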